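\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iv}[2]{\langle #1,#2\rangle}

\begin{document}
\mainmatter

\title{On the Representability of Comparative Probability Orders without Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Kraft, Pratt and Seidenberg \cite{KPS} showed that de Finetti's axioms do not force a comparative probability order to come from a probability measure. We prove that this failure requires gaps in the order. If each of the $k$ most likely atoms of a finite order is at most as likely as the union of the atoms below it, then some measure respects all comparisons up to an error $O(1/k)$, whatever the number of atoms. This rate is optimal. We deduce that a monotonely continuous order on a $\sigma$-algebra with no two adjacent events is represented by a unique countably additive measure. This characterises the orders of measures with range $[0,1]$ and extends the theorems of Villegas and Mackenzie. No cancellation condition is assumed.
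\end{abstract}

\section{Introduction}

De Finetti \cite{dF} asked whether every comparative probability order is induced by a probability measure. The negative answer of Kraft, Pratt and Seidenberg \cite{KPS} split the subject in two.

For finite sets, representability is equivalent to an infinite list of cancellation conditions \cite{KPS,DS}. Attention turned to these conditions \cite{PF} and to pairs of adjacent events \cite{DM}. Chevyrev, Searles and Slinko \cite{CSS} counted adjacencies to bound the number of facets of the polytope of a representable order, and they closed by noting how poorly the nonrepresentable orders are understood.

For infinite sets, one looks for richness assumptions under which de Finetti's axioms suffice. Savage \cite{LS} used fine partitions, and Villegas \cite{CV} used monotone continuity and the absence of atoms. Atoms can be admitted at the price of a solvability axiom \cite{RL} or of cancellation-type conditions \cite{CJ}. The closest result to ours is that of Mackenzie \cite{AM}, who needs neither. He proved that a monotonely continuous order is representable if every atom is matched \emph{three times over} by disjoint unions of less likely events, or if the atomless part is at least as likely as its complement. As far as we know, it has remained open whether three can be lowered to two or one. One is the natural threshold: it is Kakeya's condition \cite{SK} for the range of a measure to be an interval.

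Here we show that Kakeya's condition suffices in both settings. If it holds for the $k$ most likely atoms of a finite order, then some probability measure $p$ satisfies
\[
A\preceq B\ \Longrightarrow\ p(A)\le p(B)+C/k ,
\]
where $C$ is an absolute constant, and the rate $1/k$ cannot be improved. Under monotone continuity the condition, imposed on all atoms, says exactly that no two events are adjacent, and it gives an exact and unique representation.

The proof starts from the complementation symmetry behind the central pairs used in \cite{CSS}. It implies that two translates of one algebra of small events always assign the same length to their overlap. An averaging argument, in the manner of Doeblin's for Markov chains, turns this identity into a contraction of the error from each scale to the next.

Section 2 sets up the notation and the problem. Sections 3 and 4 give the matching lower and upper bounds for finite orders, Section 5 treats infinite algebras, and Section 6 lists what is left open.

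\section{Preliminaries}

{\bf 2.1. Orders and Measures.}
Unlike \cite{CSS}, we allow ties. The strict part of $\preceq$ is written $\prec$, and indifference is written $\sim$.

\begin{definition}
Let $\Alg$ be an algebra of subsets of $\Omega$, called events. A complete and transitive relation $\preceq$ on $\Alg$ is a {\em comparative probability order} if $\emptyset\prec\Omega$, $\emptyset\preceq A$ for all $A$, and
\begin{equation}\label{dF}
A\preceq B\ \Longleftrightarrow\ A\cup C\preceq B\cup C
\end{equation}
whenever $C$ is disjoint from $A\cup B$.
\end{definition}

An event $A\sim\emptyset$ is {\em null}. A finitely additive probability $p$ {\em almost represents} $\preceq$ if $A\preceq B$ implies $p(A)\le p(B)$. It {\em represents} $\preceq$ if the converse holds as well.

By (\ref{dF}), inclusion implies $\preceq$, and complementation inside any event reverses the order of its subsets. We also need the following standard rule.

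\begin{lemma}\label{add}
Let $A_1\cap A_2=B_1\cap B_2=\emptyset$. If $A_1\preceq B_1$ and $A_2\preceq B_2$, then $A_1\cup A_2\preceq B_1\cup B_2$, strictly if either hypothesis is strict. Consequently, $A_1\cup A_2\preceq B_1\cup B_2$ and $B_1\preceq A_1$ imply $A_2\preceq B_2$.
\end{lemma}

\begin{proof}
We have $A_1\cup(A_2\setminus B_1)\preceq B_1\cup A_2\preceq (B_1\setminus A_2)\cup B_2$, and a strict hypothesis makes the corresponding step strict. Now add $A_2\cap B_1$ to both ends. \qed
\end{proof}

{\bf 2.2. Adjacencies and Depth.}
Until Section 5 the events are the subsets of $[n]=\{1,\ldots,n\}$. The elements are called atoms and are labelled so that $\{1\}\preceq\cdots\preceq\{n\}$. We write $(m,m']=[m']\setminus[m]$.

As in \cite{CSS}, an {\em adjacency} is the gap between two consecutive indifference classes. For $A\preceq B$, the {\em interval} $\iv AB$ is the set of adjacencies between $A$ and $B$.

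\begin{definition}
An atom $i$ is {\em dominant} if $[i-1]\prec\{i\}$. The largest dominant atom is denoted by $d$, and $n-d$ is the {\em depth} of the order.
\end{definition}

The first nonnull atom is dominant, so $d$ exists, and all atoms $i\ge d$ are nonnull. An atom $i$ is dominant exactly when $([i-1],\{i\})$ is a critical pair in the sense of \cite{CSS}.

\medskip
{\bf 2.3. Tiles.}
Fix a {\em level} $m$ with $d\le m\le n$. A {\em head} is a set $H\subseteq(m,n]$, and its {\em tile} is the nonempty interval
\[
T_H=\iv H{H\cup[m]} .
\]
By (\ref{dF}), the left ends of the tiles of one level are ordered in the same way as their right ends.

For $m\le m'\le n$, an {\em $(m,m')$-cover} is a family $\HH$ of heads $H\subseteq(m,m']$ whose tiles cover $\iv\emptyset{[m']}$. Let $N(m,m')$ be the least size of such a family. If $G\subseteq(m',n]$, then the tiles of $G+\HH=\{G\cup H\mid H\in\HH\}$ cover $\iv G{G\cup[m']}$, with the same pattern of overlaps.

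A family of heads is {\em thin} if no adjacency lies in more than two of its tiles. A cover of least size is thin, because among three intervals with a common element one lies in the union of the other two.

\begin{proposition}\label{covers}
Let $d\le m\le m'\le m''\le n$.
\begin{enumerate}
\item[\rm (a)] $N(m,m+1)\le2$ if $m<n$, and $N(m,m'')\le N(m,m')N(m',m'')$. In particular, covers exist.
\item[\rm (b)] If $(m,m']$ contains $q$ disjoint sets that are each $\succeq[m]$, then $N(m,m')>q$. In particular, $m-d<2N(d,m)$.
\item[\rm (c)] The set $(m,m']$ can be cut into fewer than $2N(m,m')$ segments of consecutive atoms, each of which is a single atom or is $\preceq[m]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $m+1$ is not dominant, the heads $\emptyset$ and $\{m+1\}$ form a cover. For the product, translate an $(m,m')$-cover by each head of an $(m',m'')$-cover.

(b) Let $U_i$ be the union of the first $i$ sets, $0\le i\le q$. A tile $T_H$ containing the first adjacency above $U_i$ has $H\preceq U_i$. For $i<q$ it therefore ends at $H\cup[m]\preceq U_i\cup[m]\preceq U_{i+1}$. So these $q+1$ adjacencies need different tiles. The last claim follows because, by Lemma~\ref{add}, any two atoms above $d$ form a set $\succeq[d]$.

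(c) Going upwards, make each segment as long as possible. The union of two successive segments is then $\succ[m]$, and (b) applies. \qed
\end{proof}

{\bf 2.4. A Quantitative Form of de Finetti's Problem.}
The {\em error} of an order is
\[
\err(\preceq)=\min_p\ \max_{A\preceq B}\ \bigl(p(A)-p(B)\bigr),
\]
where $p$ ranges over the probability measures on $[n]$. It lies in $[0,1]$ and vanishes exactly for the almost representable orders. Let $E(k)$ be the supremum of the errors of all finite orders of depth at least $k$.

\begin{problem}
Does $E(k)$ tend to zero, and if so, how fast?
\end{problem}

The {\em defect} $\Delta(r)$ of a set function $r$ is the maximum of $|r(A\cup B)-r(A)-r(B)|$ over disjoint $A$ and $B$. We shall use the following result.

\begin{theorem}[Kalton--Roberts \cite{KR}]\label{KRthm}
If $r\colon2^{[n]}\to\R$ and $r(\emptyset)=0$, then there is a signed measure $\mu$ on $[n]$ with $|\mu(A)-r(A)|\le45\Delta(r)$ for all $A$.
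\end{theorem}

All constants implied by $O(\cdot)$ are absolute.

\section{The Lower Bound}

There is a linear comparative probability order $\preceq_0$ on a finite set $[b]$ which is not almost representable \cite{KPS}. We embed it in orders of large depth.

\begin{theorem}\label{lower}
There is $c>0$ such that $E(k)\ge c/k$ for all $k\ge1$.
\end{theorem}

\begin{proof}
Let $\eta=\err(\preceq_0)>0$. Choose $u_0\colon2^{[b]}\to[0,1]$ strictly increasing for $\preceq_0$, with $u_0(\emptyset)=0$ and $u_0([b])=1$. Order the subsets of $[b+k]$ by the value of
\[
|A\setminus[b]|+u_0(A\cap[b]).
\]
It is enough to check (\ref{dF}) for $C=\{i\}$, and the case $i>b$ is clear. If $i\le b$, then neither of the compared sets contains $[b]$ before $i$ is added, and both meet $[b]$ afterwards. Each time the two values of $u_0$ differ by less than $1$. So each time the comparison is decided by the number of atoms above $b$, and by $\preceq_0$ if these numbers agree. Hence (\ref{dF}) holds.

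Every atom $i>b$ satisfies $\{i\}\sim[b]$, so the depth is at least $k$. Let $p$ attain the error $\eps$ of this order. Restricting $p$ to $[b]$ gives $\eta\, p([b])\le\eps$, and $p(\{i\})\le p([b])+\eps$ for $i>b$. Thus $1\le(k+1)(1+1/\eta)\eps$. \qed
\end{proof}

\section{The Upper Bound}

The main result for finite orders is the following.

\begin{theorem}\label{upper}
There is a constant $C$ such that $E(k)\le C/k$ for all $k\ge1$.
\end{theorem}

We shall build an order-preserving set function of small defect, working from the small atoms towards the large ones.

\begin{definition}
A {\em ruler} of level $m$ and {\em length} $P>0$ is a function $r\colon2^{[m]}\to[0,P]$ such that $r(\emptyset)=0$, $W\preceq W'$ implies $r(W)\le r(W')$, and
\[
r(W)+r([m]\setminus W)=P\qquad\mbox{for all }W\subseteq[m].
\]
Its {\em mesh} $\gamma$ is the largest increment of $r$ between consecutive classes of $2^{[m]}$.
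\end{definition}

A ruler can be laid along any tile of its level. For $H\preceq E\preceq H\cup[m]$ put
\[
f_H(E)=\tfrac12\max\{r(W)\mid H\cup W\preceq E\}+\tfrac12\min\{r(W)\mid E\preceq H\cup W\},
\]
where $W$ ranges over the subsets of $[m]$. This function is order-preserving, and $f_H(H\cup W)=r(W)$. Its increments define a measure $\lambda_H$ of total mass $P$ on the adjacencies of $T_H$.

Everything rests on the next identity, which needs no additivity of $r$.

\begin{proposition}\label{overlap}
For all heads $H$ and $K$ we have $\lambda_H(T_H\cap T_K)=\lambda_K(T_H\cap T_K)$.
\end{proposition}

\begin{proof}
We may assume $H\preceq K\prec H\cup[m]$, so that the overlap is $\iv K{H\cup[m]}$. By (\ref{dF}), the event $H\cup W$ compares with $K$ exactly as $H\cup[m]$ compares with $K\cup([m]\setminus W)$. So the maximum in $f_H(K)$ and the minimum in $f_K(H\cup[m])$ add up to $P$, and so do the other two terms. Therefore
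\begin{equation}\label{sym}
P-f_H(K)=f_K(H\cup[m]),
\end{equation}
and these are the two masses in question. \qed
\end{proof}

On proper subintervals of an overlap the two measures may disagree.

\begin{definition}
A ruler is {\em $\eps$-accurate} if $\gamma\le\eps P/32$ and
\begin{equation}\label{acc}
|\lambda_H(J)-\lambda_K(J)|\le\eps\bigl(\lambda_H(J)+\lambda_K(J)+P/32\bigr)
\end{equation}
for all heads $H,K$ and all intervals $J\subseteq T_H\cap T_K$.
\end{definition}

Every ruler is $32$-accurate and has defect at most $P$. For a thin family $\HH$ and an adjacency $e$ covered by it, let $\lambda_\HH(e)$ be the mean of $\lambda_H(e)$ over the one or two heads $H\in\HH$ with $e\in T_H$. This averaging improves the coefficient in (\ref{acc}).

\begin{lemma}\label{contract}
Suppose the ruler is $\eps$-accurate, and each of the thin families $\HH$ and $\KK$ covers an interval $J$. Then
\[
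|\lambda_\HH(J)-\lambda_\KK(J)|\le\tfrac78\,\eps\bigl(\lambda_\HH(J)+\lambda_\KK(J)\bigr)+5\eps P .
\]
\end{lemma}

\begin{proof}
Put $S=\lambda_\HH(J)+\lambda_\KK(J)$. For $e\in J$ let $1/w(e)$ be the number of pairs $(H,K)\in\HH\times\KK$ with $e\in T_H\cap T_K$. Then $\frac14\le w(e)\le1$ and, summing over these pairs,
\[
\lambda_\HH(e)\pm\lambda_\KK(e)=w(e)\sum\bigl(\lambda_H(e)\pm\lambda_K(e)\bigr).
\]
We split the difference $\lambda_\HH(J)-\lambda_\KK(J)$ in two by writing $w=\frac14+(w-\frac14)$.

The first part is $\frac14\sum_{H,K}(\lambda_H-\lambda_K)(T_H\cap T_K\cap J)$. By Proposition~\ref{overlap}, an overlap contained in $J$ contributes nothing. Any other overlap meeting $J$ contains the first or the last adjacency of $J$, so there are at most eight such pairs. By (\ref{acc}) the first part is at most $2\eps(2P+P/32)$ in absolute value.

For the second part, cut $J$ into cells at the ends of all tiles of both families. A tile contained in $J$ contributes at least $P/2$ to $S$, so there are at most $2S/P$ of them. At most eight other tiles meet $J$, and each makes at most one cut. Hence there are at most $4S/P+9$ cells. On a cell $I$ the set of pairs is constant, and $0\le w-\frac14\le\frac34w$. By (\ref{acc}) the cell contributes at most $\frac34\eps(\lambda_\HH(I)+\lambda_\KK(I)+P/32)$ in absolute value. The second part is therefore at most
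\[
\tfrac34\,\eps\,(S+S/8+9P/32)\le\tfrac78\,\eps S+\tfrac14\,\eps P .
\]
Adding the two estimates proves the lemma. \qed
\end{proof}

The term $5\eps P$ becomes negligible once we pass to a much longer ruler.

\begin{lemma}\label{step}
Let $r$ be an $\eps$-accurate ruler of level $m$ and length $P$, and suppose that $1000\le N(m,m')<2000$. Then there is a $\frac78\eps$-accurate ruler $r'$ of level $m'$ and length $P'\ge500P$ such that
\[
\Delta(r')\le\Delta(r)+O(\eps P').
\]
\end{lemma}

\begin{proof}
Let $\HH$ be an $(m,m')$-cover of least size. Complementation in $[m']$ turns it into another such cover $\overline\HH$, with heads $\overline H=(m,m']\setminus H$. Define
\[
r'(A)=\tfrac12(\lambda_\HH+\lambda_{\overline\HH})\iv\emptyset A,\qquad A\subseteq[m'].
\]
For $H\in\HH$, $G\subseteq(m',n]$ and $A\subseteq[m']$ with $H\preceq A\preceq H\cup[m]$, the definition of $f_H$ gives
\[
f_{G\cup H}(G\cup A)=f_H(A),\qquad f_{\overline H}([m']\setminus A)=P-f_H(A).
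\]
Let $A\prec B$ be consecutive in $2^{[m']}$. Each tile of $\HH$ contains $\iv AB$ or misses it, so $\lambda_\HH\iv AB$ is the mean of one or two numbers $f_H(B)-f_H(A)$. These are at most $\gamma$, since no $H\cup W$ lies strictly between $A$ and $B$. Summing over consecutive pairs, we get
\begin{equation}\label{inv}
\lambda_{G+\HH}\iv{G\cup A}{G\cup B}=\lambda_\HH\iv AB=\lambda_{\overline\HH}\iv{[m']\setminus B}{[m']\setminus A}
\end{equation}
for all $A\preceq B$ in $2^{[m']}$. Thus $r'$ is a ruler of mesh at most $\gamma$. Each tile contributes at least $P/2$ to the mass of its cover, so $P'\ge500P$.

{\em Accuracy.} For a head $G$ of level $m'$, let $\lambda'_G$ be the measure defined by $r'$, and put $\mu_G=\frac12(\lambda_{G+\HH}+\lambda_{G+\overline\HH})$. By (\ref{inv}), both give mass $r'(A)$ to $\iv G{G\cup A}$ for every $A\subseteq[m']$. So they differ by at most $2\gamma$ on any subinterval of the tile of $G$. Let $J$ lie in the tiles of $G$ and $G'$. Apply Lemma~\ref{contract} to $G+\HH$, $G'+\HH$ and to $G+\overline\HH$, $G'+\overline\HH$, and average. This gives
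\[
|\lambda'_G(J)-\lambda'_{G'}(J)|\le\tfrac78\,\eps\bigl(\lambda'_G(J)+\lambda'_{G'}(J)\bigr)+5\eps P+4\gamma+4\eps\gamma .
\]
As $\gamma\le\eps P/32$ and $\gamma\le P$, the last three terms add up to at most $10\eps P\le\frac78\eps P'/32$. Hence $r'$ is $\frac78\eps$-accurate.

{\em Defect.} We may assume $\eps\le1$, as otherwise the claim is trivial. Put $\eta=\eps P'$. For $m\le j\le m'$ let $\HH_j$ be an $(m,j)$-cover of least size. Take $G\subseteq(j,m']$, $W\subseteq[j]$ and $J=\iv G{G\cup W}$. As in (\ref{inv}), the number $y=\lambda_{G+\HH_j}(J)$ does not depend on $G$, and $y=r(W)$ if $j=m$. Let $x$ be $\lambda_\HH(J)$ or $\lambda_{\overline\HH}(J)$. Then $x\le P'$, and Lemma~\ref{contract} gives $|x-y|\le\frac78\eps(x+y)+5\eps P$. This forces first $y=O(P')$ and then $x-y=O(\eta)$. So $r'(G\cup W)-r'(G)=y+O(\eta)$. Comparing with the case $G=\emptyset$, we obtain
\begin{align}
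r'(G\cup W)&=r'(G)+r'(W)+O(\eta) &&\mbox{for }G\subseteq(j,m'],\ W\subseteq[j],\label{head}\\
r'(W)&=r(W)+O(\eta) &&\mbox{for }W\subseteq[m].\label{restr}
\end{align}
Cut $(m,m']$ into fewer than $4000$ segments $Q$ as in Proposition~\ref{covers}(c). By (\ref{head}) and (\ref{restr}),
\[
r'(A)=r(A\cap[m])+\sum_Q r'(A\cap Q)+O(\eta)\qquad\mbox{for all }A\subseteq[m'].
\]
It remains to show that $r'$ has defect $O(\eta)$ on the subsets of one segment. This is clear for a single atom, so let $A,B$ be disjoint subsets of $Q\preceq[m]$. Choose $W_1,W_2\subseteq[m]$ with $W_1\preceq B\preceq W_2$ and $r(W_2)-r(W_1)\le\gamma$. Then $A\cup W_1\preceq A\cup B\preceq A\cup W_2$. By (\ref{head}) and (\ref{restr}), both $r'(A\cup B)-r'(A)$ and $r'(B)$ equal $r(W_1)+O(\eta)$. \qed
\end{proof}

Lemma~\ref{step} already leads to $E(k)\to0$. For the sharp rate we need a good first ruler when many atoms have the same scale. The next lemma supplies it. Its blocks play the part of Savage's almost uniform partitions \cite{LS}.

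\begin{lemma}\label{start}
Let $m\ge d$, and suppose that some set of $q\ge1$ atoms above $m$ is $\preceq[m]$. Then there is an $O(1/q)$-accurate ruler of level $m$, length $1$ and defect $O(1/q)$.
\end{lemma}

\begin{proof}
Remove from $[m]$, one after another, inclusion-minimal sets that are $\succeq\{m\}$, and attach the final remainder to the last of them. This cuts $[m]$ into $L$ {\em blocks}. Each block is $\succeq\{m\}$ and is a disjoint union of three sets $\preceq\{m\}$. By Lemma~\ref{add}, $3L\ge q$, and each block is $\preceq$ the union of any three blocks. If $L<3$, any ruler of length $1$ will do, for example the one equal to $\frac12$ strictly between $\emptyset$ and $[m]$. So let $L\ge3$. Number the blocks $B_i$, $i\in\Z$, with period $L$, and put
\[
I(i,j)=B_{i+1}\cup\cdots\cup B_j\qquad(i\le j\le i+L).
\]

For unions of blocks $E$ and $F$, write $E\approx F$ if each becomes $\preceq$ the other after $O(1)$ of its blocks are deleted. By Lemma~\ref{add}, a relation $E\preceq F$ survives the deletion of one block from $F$ and three from $E$ (or all of them, if $E$ has fewer). It follows that $\approx$ is transitive and that common blocks may be cancelled from its two sides, at the cost of a larger constant. We use these rules only a bounded number of times. Since $E\approx\emptyset$ only if $E$ has $O(1)$ blocks, they imply
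\begin{equation}\label{ends}
I(i,j)\approx I(i',j'),\quad i-i'=O(1)\quad\Longrightarrow\quad j-j'=O(1).
\end{equation}

{\em Almost commuting shifts.} For $A\subseteq[m]$ let $\phi_A(i)$ be the largest $j\le i+L$ with $I(i,j)\preceq A$. The map $\phi_A$ is nondecreasing, and $\phi_A(i+L)=\phi_A(i)+L$. Adding at most one block to $I(i,\phi_A(i))$ gives a set $\succeq A$. Hence
\begin{equation}\label{arcs}
I(i,\phi_A(i))\approx I(i',\phi_A(i'))\qquad\mbox{for all }i,i',
\end{equation}
and $\phi_A(i+1)-\phi_A(i)=O(1)$ by (\ref{ends}). We claim that
\begin{equation}\label{comm}
\phi_B(\phi_A(i))=\phi_A(\phi_B(i))+O(1).
\end{equation}
By symmetry assume $j=\phi_A(i)\le j'=\phi_B(i)$, and put $l=\phi_B(j)\ge j'$. Cancelling $I(j,j')$ from $I(i,j')\approx I(j,l)$ gives $I(i,j)\approx I(j',l)$. Also $I(i,j)\approx I(j',\phi_A(j'))$, so (\ref{comm}) follows from (\ref{ends}).

Put $\psi_z=\phi_{I(0,z)}$ for $0\le z\le L$. By (\ref{arcs}), $I(i,\psi_z(i))\approx I(0,z)$. So by (\ref{ends}), as $z$ runs from $0$ to $L$, the number $\psi_z(i)$ climbs from $i$ to $i+L$ in steps of size $O(1)$ and takes each value $O(1)$ times.

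{\em An invariant scale.} For $g\colon\Z\to\R$ put $(Mg)(i)=\frac1L\sum_{z=1}^Lg(\psi_z(i))$. The nondecreasing functions $\nu$ with $\nu(0)=0$ and $\nu(i+L)=\nu(i)+1$ form a simplex, which $\nu\mapsto M\nu-(M\nu)(0)$ maps to itself. Let $\nu$ be a fixed point, given by Brouwer's theorem. The segments from $\psi_z(i)$ to $\psi_z(i+1)$ lie between $i$ and $i+L+1$ and cover each unit step $O(1)$ times. Therefore
\[
\nu(i+1)-\nu(i)=(M\nu)(i+1)-(M\nu)(i)=O(1/L).
\]
Fix $A$ and let $g(i)=\nu(\phi_A(i))-\nu(i)$. This function has period $L$ and increments $O(1/L)$. By (\ref{comm}) and the choice of $\nu$, we have $Mg=g+O(1/L)$. Let $g$ be largest at $i_0$, and put $h=g(i_0)-g\ge0$. Then $(Mh)(i_0)=O(1/L)$. Each residue modulo $L$ is within $O(1)$ of some $\psi_z(i_0)$, and each $z$ serves $O(1)$ residues. So the mean of $h$ over a period is $O(1/L)$. The same argument applies at a minimum of $g$, so $g$ is constant up to $O(1/L)$. Writing $u(A)=\nu(\phi_A(0))$, we have
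\begin{equation}\label{const}
\nu(\phi_A(i))-\nu(i)=u(A)+O(1/L)\qquad\mbox{for all $A$ and $i$.}
\end{equation}

{\em The ruler.} The function $u$ is order-preserving, with $u(\emptyset)=0$ and $u([m])=1$. It is $O(1/L)$ on single atoms, since they are $\preceq I(0,3)$. Let $A,B$ be disjoint, and put $j=\phi_A(0)$ and $l=\phi_{A\cup B}(0)$. Lemma~\ref{add} gives $B\preceq I(j,\min(l+1,L))$, and also $I(j+1,l)\preceq B$ if $l>j$. Hence $\phi_B(j)=l+O(1)$, and (\ref{const}) shows that $\Delta(u)=O(1/L)$. So
\[
r(W)=\tfrac12\bigl(u(W)+1-u([m]\setminus W)\bigr)=u(W)+O(1/L)
\]
is a ruler of length $1$ and defect $O(1/L)$. Adding one atom changes $r$ by $O(1/L)$, so the mesh is $O(1/L)$ too.

Finally, take heads with $H\preceq K\prec H\cup[m]$. Choose $V'\subset V\subseteq[m]$, differing in one atom, with $H\cup V'\preceq K\preceq H\cup V$. For $W\subseteq[m]\setminus V$ we have $H\cup V'\cup W\preceq K\cup W\preceq H\cup V\cup W$. Thus
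\[
f_H(E)-f_K(E)=r(V)+O(1/L)
\]
for $E=K\cup W$. By (\ref{sym}) this also holds for $E=H\cup[m]$. Let $W$ grow one atom at a time from $\emptyset$ to $[m]\setminus V$, and finish with $E=H\cup[m]$. We get a chain of events from one end of the overlap to the other, along which $f_H$ and $f_K$ have increments $O(1/L)$. Both functions are monotone, so the estimate holds throughout the overlap. This proves (\ref{acc}) with $\eps=O(1/L)$. \qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{upper}.}
First let $r$ be any ruler of level $n$ and length $1$, and let $\mu$ be given by Theorem~\ref{KRthm}. Since $r\ge0$, the negative part of $\mu$ has mass at most $45\Delta(r)$. So the positive part is within $90\Delta(r)$ of $r$. If $\Delta(r)<1/90$, it can be normalised to a probability measure within $180\Delta(r)$ of $r$. As $r$ is order-preserving and the error never exceeds $1$, in all cases
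\begin{equation}\label{errdef}
\err(\preceq)\le360\,\Delta(r).
\end{equation}

Now choose levels from the top, starting with $m'=n$. As long as $N(d,m')\ge1000$, take the largest $m$ with $N(m,m')\ge1000$ and continue from $m$. By Proposition~\ref{covers}(a), $N(m,m')\le2N(m+1,m')<2000$. We obtain levels $d\le m_0<\cdots<m_s=n$ with
\[
N(d,m_0)<1000,\qquad 1000\le N(m_t,m_{t+1})<2000\quad(0\le t<s).
\]
By Proposition~\ref{covers}(b), $m_0-d<2000$. Put $k_t=m_{t+1}-m_t$.

Fix $t<s$. By Proposition~\ref{covers}(c), some set of at least $k_t/4000$ atoms above $m_t$ is $\preceq[m_t]$. (If all segments are single atoms, take $\{m_t+1\}$.) Lemma~\ref{start} gives a ruler of level $m_t$ and length $1$ whose accuracy and defect are $O(1/k_t)$. Apply Lemma~\ref{step} to it $s-t$ times. The product of accuracy and length more than doubles at each step, so the total defect is within a constant factor of the bound for its last increment. After rescaling to length $1$, the final ruler has defect $O((7/8)^{s-t}/k_t)$. By (\ref{errdef}),
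\begin{equation}\label{each}
k_t\,\err(\preceq)=O\bigl((7/8)^{s-t}\bigr).
\end{equation}
Summing over $t$ gives $(n-m_0)\err(\preceq)=O(1)$. Since $m_0-d<2000$, we conclude that $(n-d)\err(\preceq)=O(1)$. \qed

\medskip
When the atoms spread over many scales the error is far smaller than $1/k$.

\begin{corollary}\label{holder}
There is an absolute $\alpha>0$ such that $\err(\preceq)=O(N(d,n)^{-\alpha})$.
\end{corollary}

\begin{proof}
We have $N(d,n)\le2000^{s+1}$. If $s>0$, use (\ref{each}) with $t=0$. \qed
\end{proof}

\section{Orders without Adjacent Events}

A finite partition of $\Omega$ into events induces a finite order whose atoms are the cells. We call the depth of this order the depth of the partition.

\begin{proposition}\label{fa}
Let $\preceq$ be a comparative probability order on an algebra $\Alg$. Suppose that every finite partition has finite refinements of arbitrarily large depth. Then exactly one finitely additive probability almost represents $\preceq$.
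\end{proposition}

\begin{proof}
The finitely additive probabilities form a compact subset of $[0,1]^{\Alg}$. Consider the closed conditions $p(A)\le p(B)+\eps$, where $A\preceq B$ and $\eps>0$. By Theorem~\ref{upper}, any finitely many of them are met by placing point masses in the cells of a suitable partition. So some $p$ meets them all.

Suppose that $p$ and $q$ both almost represent $\preceq$, and let $A\preceq B$. Take a partition of large depth whose algebra contains $A$ and $B$, and a $(d,n)$-cover of least size $N$ for it. Each of $p$ and $q$ defines a measure on the adjacencies that gives all tiles the same mass. This mass lies between $1/N$ and $2/N$, as the cover is thin. If $\ell$ tiles of the cover lie inside $\iv AB$, then
\[
q(B)-q(A)\ge\frac{\ell}{2N},\qquad p(B)-p(A)\le\frac{2(\ell+4)}N .
\]
By Proposition~\ref{covers}(b) we may let $N\to\infty$, so $4(q(B)-q(A))\ge p(B)-p(A)$. Hence $p+\frac43(q-p)$ is again a probability that almost represents $\preceq$. Iterating, $p+(\frac43)^j(q-p)$ is a probability for every $j$, and so $q=p$. \qed
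\end{proof}

From now on $\Alg$ is a $\sigma$-algebra and $\preceq$ is {\em monotonely continuous} \cite{CV}: if $A_i\uparrow A$ and $A_i\preceq B$ for all $i$, then $A\preceq B$. Countable unions of null events are then null, and we ignore null events in inclusions. An {\em atom} now means a nonnull event that cannot be split into two nonnull events. Call an event {\em divisible} if it contains infinitely many disjoint nonnull events. We need three facts, essentially due to Villegas.

\begin{enumerate}
\item[(F1)] If $A\prec B$ and $E_1,E_2,\ldots$ are disjoint, then $A\cup\bigcup_{j\ge i}E_j\prec B$ for large $i$. This is monotone continuity applied to the complements.

\item[(F2)] A family of disjoint nonnull events is countable and can be listed in nonincreasing order, because by (F1) only finitely many members are $\succeq$ a given member. Let $a_1\succeq a_2\succeq\cdots$ be a maximal family of disjoint atoms, possibly finite or empty, and let $\Omega_0$ be the complement of its union. Every nonnull subset of $\Omega_0$ is divisible. So an event that is not divisible is a finite union of atoms.

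\item[(F3)] For nonnull $B$, there is a finite partition of $\Omega$ into the atoms $a_i\succeq B$ and events $\prec B$. Indeed, by (F1) a maximal family of disjoint nonnull subsets of $\Omega_0$ that are $\prec B$ exhausts $\Omega_0$. Add the atoms $\prec B$ to this countable family, and use (F1) to merge all but finitely many members.
\end{enumerate}

For an atom $a$, let $R(a)$ be the complement of the union of the atoms $a_i\succeq a$. It contains every event $\prec a$, and by (F3) it is a finite union of such events. So condition (b) below is first-order atom-swarming in the terminology of \cite{AM}.

\begin{theorem}\label{infinite}
For a monotonely continuous comparative probability order on a $\sigma$-algebra, the following are equivalent:
\begin{enumerate}
\item[\rm (a)] whenever $A\prec B$, there is an event $C$ with $A\prec C\prec B$;
\item[\rm (b)] $a\preceq R(a)$ for every atom $a$;
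\item[\rm (c)] the order is represented by a countably additive probability with range $[0,1]$.
\end{enumerate}
The probability in {\rm(c)} is the only finitely additive one that almost represents the order.
\end{theorem}

\begin{proof}
(c) $\Longrightarrow$ (a) is clear.

(a) $\Longrightarrow$ (b): Every event contains an atom $\succeq a$ or lies in $R(a)$. So if $R(a)\prec a$, no event lies strictly between these two.

(b) $\Longrightarrow$ (a): Suppose that no event lies strictly between $A\prec B$. Go through $a_1,a_2,\ldots$, accepting an atom whenever the union of the accepted ones stays $\preceq A$. Then keep adding disjoint nonnull subsets of $\Omega_0$ subject to the same condition, transfinitely if necessary. By (F2) and monotone continuity the process stops at a countable stage with an event $G\preceq A$. For every nonnull $E$ disjoint from $G$ we have $G\cup E\succeq B$. By (F1), $\Omega\setminus G$ is not divisible, so it is a finite nonempty union of atoms. Let $a$ be the last atom rejected, and $G_0$ the union of those accepted before it. Then
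\[
G\succeq G_0\cup R(a)\succeq G_0\cup a\succ A,
\]
a contradiction.

(a) and (b) $\Longrightarrow$ (c): By (b), $\Omega$ is not a finite union of atoms, so it is divisible. Given $k$, choose $k+1$ disjoint nonnull events, and let $B$ be a least likely one. Refine any given finite partition by the partition of (F3). We claim that the result has depth at least $k$.

Let $b$ be the number of cells $\succeq B$. These cells are atoms, and by (b) none of them is dominant. Suppose that the $j$th most likely cell is dominant, where $b<j\le k$. Merging all cells below it, we write the union $U$ of the cells $\prec B$ as a disjoint union of $j-b+1$ events $\prec B$. But at least $k+1-b$ of the chosen events lie in $U$, and each is $\succeq B$. This contradicts Lemma~\ref{add} and proves the claim.

Proposition~\ref{fa} now gives a unique $p$ that almost represents $\preceq$. As $\Omega$ is divisible, there are nonnull events of arbitrarily small probability. A sequence decreasing to $\emptyset$ eventually falls below each of them, so $p$ is countably additive.

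Every nonnull event has positive probability. Otherwise, by (F3), $p$ would be carried by finitely many atoms. A least likely atom $a$ with $p(a)>0$ would then have $p(R(a))=0$, contrary to (b).

Let $A\prec B$, and choose $C$ with $A\prec C\prec B$. If $\Omega\setminus C$ is divisible, (F1) gives a nonnull $E$ disjoint from $C$ with $C\cup E\prec B$. Then $p(A)\le p(C)<p(C\cup E)\le p(B)$. Otherwise $C$ is divisible, and the same argument applies to the complements. So $p$ represents $\preceq$. The range of a countably additive probability is closed \cite{PH}, so by (a) it is $[0,1]$. \qed
\end{proof}

Every order represented by a countably additive probability is monotonely continuous. Thus de Finetti's axioms, monotone continuity and the absence of adjacent events characterise the orders of probabilities with range $[0,1]$. The hypothesis of Villegas and both hypotheses of Mackenzie imply (b). For atoms with probabilities proportional to $1,\delta,\delta^2,\ldots$, the third-order condition of \cite{AM} holds when $\delta\ge3/4$, whereas (b) holds when $\delta\ge1/2$.

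\section{Further Research}

Theorems~\ref{lower} and~\ref{upper} determine $E(k)$ up to a constant factor, and we have made no effort to reduce that factor. The dependence on $N(d,n)$ is not settled. Is the error always $O(1/N(d,n))$? Corollary~\ref{holder} gives only a small exponent, and the example of Section 3 shows that the exponent cannot exceed $1$.

Our results concern the size of the violations in a nonrepresentable order. They give no new bound on the number of facets studied in \cite{DM,CSS}, which depends on comparisons at the finest scale.

Finally, Proposition~\ref{overlap} uses the fact that each atom is either present or absent. It would be useful to know what can replace it in additive conjoint measurement with more than two levels in each factor.

\end{document}
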